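\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\ul}{\underline}
\newcommand{\mx}{\mathfrak{m}}
\newcommand{\sq}[1]{\langle #1\rangle}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\HH}{\mathrm{H}}

\title[Exactness of Duality]{Exactness of Duality for Differential
Operators over Beilinson Completion Algebras}
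\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{section}{-1}
\maketitle

\section{Introduction}

In \cite{Ye2} A.\ Yekutieli developed a duality theory for Beilinson
completion algebras (BCAs), a class of rings modeled on the local factors
of the adeles of a variety over a perfect field $k$. A BCA $A$ has a
canonical injective module $\cK(A)$. The theory culminates in
\cite[Theorem 8.6]{Ye2}, which extends the functor
\[ M\mapsto M^{\vee}=\opn{Dual}_A M=\opn{Hom}_A^{\rm cont}(M,\cK(A)) \]
from linear maps to continuous differential operators (DOs). On linear maps
this functor is exact, because $\cK(A)$ is injective. For DOs exactness
was left open. Question 8.11 of \cite{Ye2} concerns a bounded complex of
finite type modules and continuous DOs. It asks whether the dual complex
inherits acyclicity, and whether it inherits finite dimensionality of the
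cohomology.

We add exactness to Yekutieli's theorem, for all countably generated
modules, and we determine the algebras $A$ for which this is possible.
The answer depends on the cardinality of $k$. Both parts of the question
have a positive answer for every BCA over $\mathbb{C}$, $\Q_p$ or
$\mathbb{F}_p$. Both have a negative answer over $\Q$.

\subsection{Differential complexes}
Modules and DOs decompose along the local factors of a BCA, so we take $A$
to be local. Thus $A$ is a quotient of a ring
\[ \kappa((\ul s))[[\ul t]]=\kappa((s_m))\cdots((s_1))[[t_1,\ldots,t_n]], \]
with $\kappa$ a finitely generated field extension of $k$, and
$A/\mx=\kappa((\ul s))$. We write
\[ m=\opn{res.dim}A,\qquad d=\opn{tr.deg}_k\kappa . \]
We call $A$ \emph{exceptional} if $k$ is countable, $\opn{char}k=0$ and
$d\geq1$.

A \emph{differential complex} over $A$ is a bounded complex of countably
generated $A$-modules, with their fine topologies, whose differentials are
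continuous DOs relative to $k$. It is of \emph{finite type} if its terms
are finitely generated. The dual $M^{\vee}$ of a differential complex $M$
has $(M^{-q})^{\vee}$ in degree $q$. Cohomology is always taken in the
category of abstract vector spaces. No assumption of strictness or of
closed range is made.

\subsection{The Results}
\mbox{}

\medskip\noindent
{\bf Theorem \ref{thm:exact}:} (Exactness) Let $M$ be a differential
complex over a local BCA which is not exceptional. Then $\HH(M)$ is finite
dimensional over $k$ if and only if $\HH(M^{\vee})$ is. When this happens
and $d=0$, the residue pairing
$\HH^q(M)\times\HH^{-q}(M^{\vee})\to k$ is perfect. When it happens and
$d\geq1$, both complexes are acyclic.

\medskip\noindent
{\bf Theorem \ref{thm:sharp}:} (Sharpness) Over every exceptional $A$ there
is an acyclic differential complex whose dual has infinite dimensional
cohomology. If $m\geq2$, there is even a bijective continuous DO
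$D:A/\mx\to A/\mx$ such that $D^{\vee}$ has infinite dimensional cokernel.

\medskip
The smallest instance of the second assertion is a scalar operator of
order $3$ on $\Q(u)((s_2))((s_1))$. The next result shows that no
topological local field of smaller dimension carries such an example.

\medskip\noindent
{\bf Theorem \ref{thm:low}:} (Low residual dimension) Let $A$ be
exceptional. Suppose $m=0$, or else $m=1$ and $A$ is artinian. If a
differential complex of finite type has finite dimensional cohomology,
then it is acyclic, and so is its dual.

\medskip
For countably generated modules the first two theorems decide exactness
over every BCA. For modules of finite type the three theorems decide it
over every local BCA outside one family, which we have not settled: the
exceptional algebras with $m=1$ and positive Krull dimension.

\subsection{Earlier work}
When $m=d=0$ and $M$ is of finite type, Theorem \ref{thm:exact} is the
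classical duality between linearly compact and discrete vector spaces. The
closest later result known to us is due to Switala
\cite[Theorem C]{Sw}. He proves the duality of cohomology for the De Rham
complex of a holonomic $\cD$-module over $k[[\ul t]]$, in characteristic
$0$. A graded analogue is in \cite{SZ}. For flat connections of finite
rank on $k((\ul s))$, Groechenig \cite{Gr} proves finiteness of De Rham
cohomology and identifies the dual of the De Rham complex. These results
concern particular complexes, with $d=0$.

Several of our tools are borrowed. The formalism of \S1 is a special case
of Ehrhard's finiteness spaces \cite{Eh}. The Baire category argument of
\S2 adapts De Wilde's webs \cite{DW}. Replacing functions by operators, as
we do in \S4 and \S6, is a partial form of Saito's induced $\cD$-modules
\cite{Sa}. In Saito's theory acyclicity of the induced complex is a
hypothesis, whereas here it has to be deduced from ordinary acyclicity.
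In \S5 we select monomials by a polynomial in the Euler operators, a device
familiar from undecidability results for differential equations \cite{DL},
and we combine it with a Schur complement computation.

\subsection{Plan of the paper}
\mbox{}

\noindent{\bf Section 1}: iterated sums and products, and matrices acting
on them.

\noindent{\bf Section 2}: acyclic complexes of such modules split
continuously.

\noindent{\bf Section 3}: the dual of a DO is a transposed matrix.

\noindent{\bf Section 4}: residues at a generic point; proof of exactness.

\noindent{\bf Section 5}: the counterexamples.

\noindent{\bf Section 6}: exceptional algebras of low residual dimension.

\section{Sequence Modules and Admissible Matrices}

Throughout the paper ``countable'' includes finite. Consider countable
sets equipped with a collection of subsets, called \emph{small}. Given
countably many of them, $I_0,I_1,\ldots$, their \emph{product}
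$\prod I_l$ is the disjoint union, in which $S$ is small if every
$S\cap I_l$ is small. In their \emph{sum} $\bigoplus I_l$ one requires in
addition that $S\cap I_l$ be empty for almost all $l$.

\begin{dfn}
A \emph{shape} is a member of the smallest class which contains the one
point sets, with all subsets small, and is closed under countable sums and
products.
\end{dfn}

In a shape, finite sets are small, and so are subsets and finite unions of
small sets. Call $J\subset I$ \emph{cosmall} if it meets every small set in
a finite set. Let $I^*$ be the set $I$ equipped with its cosmall subsets.
Then $(\bigoplus I_l)^*=\prod I_l^*$ and $(\prod I_l)^*=\bigoplus I_l^*$.
For the second formula, note that a set with at most one point in each
$I_l$ is small in the product. By induction on the construction of $I$,
the dual $I^*$ is a shape and $I^{**}=I$.

For an abelian group $V$, let $V\sq I$ be the group of functions $I\to V$
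with small support. A basis of neighborhoods of $0$ is given by the
subgroups $\{v: v|_J=0\}$, with $J$ cosmall. Sums and products of shapes
then correspond to topological direct sums and products. Every element is
the convergent sum of its coordinates.

The functor $V\mapsto V\sq I$ is exact. Hence for a ring $R$ and a finitely
presented left module $V$,
\begin{equation}\label{eq:tensor}
R\sq I\otimes_R V=V\sq I .
\end{equation}
In particular $R\sq I$ is a flat right module if $R$ is left noetherian.

\begin{dfn}
Let $I,I'$ be shapes. A matrix $a=(a_{ji})_{j\in I',\,i\in I}$ over a ring
$R$ is \emph{admissible} if it has finitely many nonzero entries in
$J'\times S$, whenever $S\subset I$ is small and $J'\subset I'$ is cosmall.
\end{dfn}

\begin{lem}\label{lem:matrix}\mbox{}
\begin{enumerate}
\item[(a)] A matrix is admissible if and only if each column has small
support, and for each cosmall $J'$ the union of the supports of the rows
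indexed by $J'$ is cosmall.
\item[(b)] For a left $R$-module $V$ and a right $R$-module $W$, an
admissible matrix gives continuous maps
\[ V\sq I\to V\sq{I'},\ v\mapsto av,\qquad
W\sq{I'^*}\to W\sq{I^*},\ w\mapsto wa . \]
Products of admissible matrices are admissible, and act by composition.
\item[(c)] A continuous additive map $V\sq I\to V\sq{I'}$ is given by a
matrix over $\opn{End}(V)$ which satisfies the condition on rows in
\textup{(a)}. The continuous right $R$-linear maps $R\sq I\to R\sq{I'}$ are
exactly the admissible matrices.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a$ be admissible. The union of the supports of the columns indexed by
a small set meets every cosmall set in a finite set. So it is small, since
$I'^{**}=I'$. The symmetric statement holds for rows. Conversely, under the
conditions in (a), only finitely many columns have a nonzero entry in
$J'\times S$, and each has finitely many. This proves (a). Part (b) follows
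from the same two statements, all sums involved being finite.

For (c), let $\phi$ be continuous and $J'$ cosmall. There is a cosmall $J$
such that $v|_J=0$ implies $\phi(v)|_{J'}=0$. So the rows indexed by $J'$
are supported in $J$. If $V=R$ and $\phi$ is right linear, the columns are
the images of the unit vectors, and have small support.
\end{proof}

\begin{dfn}
A \emph{matrix complex} $X$ over $R$ consists of shapes $I^q$, almost all
empty, and admissible matrices $a^q$ from $I^q$ to $I^{q+1}$, with
$a^{q+1}a^q=0$. It is \emph{contractible} if there are admissible matrices
$h^q$ with $a^{q-1}h^q+h^{q+1}a^q=1$.
\end{dfn}

A left module $V$ gives a complex $X(V)$ with terms $V\sq{I^q}$. A right
module $W$ gives a complex $X^*(W)$ with terms $W\sq{(I^{-q})^*}$. If $X$
is contractible, all these complexes have continuous contractions.

\section{A Splitting Theorem}

In this section $R$ is an algebra of countable dimension over a field $C$.
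A \emph{topological module} is a right $R$-module with a separated group
topology in which the open submodules form a basis at $0$. The letter
$\sigma$ denotes a finite sequence of natural numbers, and $\sigma n$ is
its extension by $n$. For $\beta\in\N^{\N}$, the initial segment of length
$r$ is $\beta|r$.

\begin{dfn}
A \emph{web} on a topological module $Y$ is a family of submodules
$Y_\sigma$, with $Y_{\emptyset}=Y$, such that:
\begin{enumerate}
\item[(i)] $Y_\sigma=\bigcup_nY'_{\sigma n}$, for $C$-subspaces
$Y'_{\sigma n}\supset Y_{\sigma n}$ with $Y'_{\sigma n}/Y_{\sigma n}$ of
countable dimension.
\item[(ii)] For all $\beta\in\N^{\N}$, $l\geq0$ and $y_r\in Y_{\beta|r}$,
the series $\sum_{r\geq l}y_r$ converges to an element of $Y_{\beta|l}$.
\end{enumerate}
\end{dfn}

Each $Y_\sigma$, with the subspace topology, inherits a web. For a fixed
$\beta$, every open submodule contains some $Y_{\beta|r}$. Otherwise we
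could choose all the $y_r$ outside it, contradicting (ii).

\begin{lem}\label{lem:web}
For every shape $I$, the module $R\sq I$ has a web.
\end{lem}

\begin{proof}
We first construct subsets $I[\sigma]$, with $I[\emptyset]=I$ and
$I[\sigma n]\subset I[\sigma]$, having two properties:
\begin{enumerate}
\item[(1)] Every small subset of $I[\sigma]$ lies in some $I[\sigma n]$.
\item[(2)] If $S_r\subset I[\beta|r]$ are small, then so is
$\bigcup_rS_r$.
\end{enumerate}
If $I$ has at most one point, take $I[\sigma]=I$.

For $I=\prod I_l$, partition $\N$ into infinite sets, one for each $l$. Let
$\sigma^l$ be the subsequence of $\sigma$ in the positions assigned to $l$,
and set $I[\sigma]=\bigcup_lI_l[\sigma^l]$. Extending $\sigma$ by one entry
changes just one $\sigma^l$, which gives (1). Each initial segment of
$\beta^l$ equals $(\beta|r)^l$ for only finitely many $r$. So (2) for $I_l$
shows that $I_l\cap\bigcup S_r$ is small, and (2) follows for $I$.

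For $I=\bigoplus I_l$, let $I'=\prod I_l$ and set
$I[n\sigma]=I'[\sigma]\cap(I_0\cup\cdots\cup I_n)$. Both properties follow
from those for $I'$.

Now enumerate $I$. If $\sigma$ has length $r$, let $Y_\sigma$ consist of
the functions supported in $I[\sigma]$ which vanish at the first $r$
points of $I$. Let $Y'_{\sigma n}$ consist of the elements of $Y_\sigma$
supported in $I[\sigma n]$. Then $Y'_{\sigma n}/Y_{\sigma n}$ embeds in
$R$, and (1) gives (i). In (ii), the supports of the $y_r$ have a small
union, and each point lies in finitely many of them. So the series
converges to its coordinatewise sum.
\end{proof}

\begin{prop}[Lifting]\label{prop:lift}
Let $\phi:Y\to Y''$ and $f:R\sq I\to Y''$ be continuous homomorphisms of
topological modules. Suppose $Y$ has a web and
$\opn{Im}f\subset\opn{Im}\phi$. Then $f=\phi g$ for some continuous
homomorphism $g:R\sq I\to Y$.
\end{prop}

\begin{proof}
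We use induction on the construction of $I$, for all $\phi$ and $f$ at
once. For a point, lift $f(1)$. For a sum, lift on each summand. It remains
to treat a product $Z=\prod Z_l$, where the assertion is known for each
$Z_l=R\sq{I_l}$.

\medskip\noindent(1) In this step only, give $Z$ the topology with basis
$Z_{\geq l}=\prod_{i\geq l}Z_i$. It is complete and metrizable, and it is
finer than the product topology. Call a subspace $N\subset Z$
\emph{large} if $N+\Lambda$ is nonmeager for some finite dimensional
$C$-subspace $\Lambda$.

The closure $\bar N$ of a large subspace is open. Indeed, the image of
$\Lambda$ in the separated space $Z/\bar N$ is discrete, hence closed. So
$\bar N+\Lambda$ is a closed nonmeager subgroup. It is therefore open, and
$\bar N$ is open in it.

Set $N_\sigma=f^{-1}(\phi(Y_\sigma))$. By Baire's theorem
$N_\emptyset=Z$ is large. By (i), $N_\sigma$ is a countable union of
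subspaces $N_{\sigma n}+\Lambda$, with $\Lambda$ finite dimensional. So if
$N_\sigma$ is large, some $N_{\sigma n}$ is large. We obtain $\beta$ such
that all $N_{\beta|r}$ are large. Choose $0=l_0<l_1<\cdots$ with
$Z_{\geq l_r}$ contained in the closure of $N_{\beta|r}$. Then
\[ Z_{\geq l_r}\subset N_{\beta|r}+Z_{\geq l_{r+1}} . \]

\medskip\noindent(2) Let $z_r\in Z_{\geq l_r}$. The last inclusion gives,
recursively for $i\geq r$, elements $z_{i+1}\in Z_{\geq l_{i+1}}$ and
$y_i\in Y_{\beta|i}$ with $f(z_i-z_{i+1})=\phi(y_i)$. As $z_i\to0$, we get
$f(z_r)=\phi(\sum_{i\geq r}y_i)$. Thus
$f(Z_{\geq l_r})\subset\phi(Y_{\beta|r})$.

\medskip\noindent(3) For $l_r\leq l<l_{r+1}$, the induction hypothesis
lifts $f|_{Z_l}$ to a continuous homomorphism $g_l:Z_l\to Y_{\beta|r}$.
Define $g((x_l))=\sum_lg_l(x_l)$. By (ii) the series converges, and
$g(Z_{\geq l_r})\subset Y_{\beta|r}$. Since every open submodule of $Y$
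contains some $Y_{\beta|r}$, the homomorphism $g$ is continuous for the
product topology. Finally $\phi g=f$ by continuity.
\end{proof}

\begin{thm}[Splitting]\label{thm:split}
If $X$ is a matrix complex over $R$ and $X(R)$ is acyclic, then $X$ is
contractible.
\end{thm}

\begin{proof}
Construct $h^q$ by descending induction. The map $f=1-h^{q+1}a^q$ satisfies
$a^qf=0$, so its image lies in that of $a^{q-1}$. By Lemma \ref{lem:web}
and Proposition \ref{prop:lift} we have $f=a^{q-1}h^q$, with $h^q$
continuous and linear. By Lemma \ref{lem:matrix}(c), $h^q$ is admissible.
\end{proof}

\begin{cor}\label{cor:field}
Let $X$ be a matrix complex over a field $C$, such that $H=\HH(X(C))$ is
finite dimensional. Then $X(C)$ is homotopy equivalent to $H$, by
continuous linear maps and homotopies. The pairing
$\HH^q(X(C))\times\HH^{-q}(X^*(C))\to C$ is perfect.
\end{cor}

\begin{proof}
A choice of cocycles gives a quasi-isomorphism $H\to X(C)$. Its cone comes
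from a matrix complex, which is contractible by the theorem. So this map is
a homotopy equivalence in the additive category of shapes and admissible
matrices. Its transpose is then a homotopy equivalence too.
\end{proof}

\section{Dual Operators as Transposed Matrices}

Let $A$ be a local BCA, with a fixed parametrization
$\kappa((\ul s))[[\ul t]]\to A$. Choose a field $F$ with
$k\subset F\subset\kappa$ and $[\kappa:F]<\infty$, and let
$K=F((\ul s))$. We get morphisms of BCAs $F\to K\to A$, and $A/\mx$ is
finite over $K$. For $L=F$ or $K$, let $\omega(L)$ be the one dimensional
space of separated differential forms of top degree, and let $\cD(L)$ be
the ring of continuous DOs. This ring acts on $\omega(L)$ from the right.
Functions act by multiplication, and a derivation $\partial$ acts by
$\alpha*\partial=-\mathrm L_\partial\alpha$, where $\mathrm L$ is the Lie
derivative \cite[Proposition 5.2]{Ye2}.

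We use the following results of \cite{Ye2}. All $A$-modules have their fine
topologies.

\medskip\noindent(Y1) Linear maps between finite type modules are strict.
A finite type module $M$ is the topological inverse limit of the
$M/\mx^nM$, and these have the product topology in any $K$-basis.
(Lemma 2.10, Proposition 2.11, and \cite[Proposition 1.2.20]{Ye1}.)

\medskip\noindent(Y2) There are residue maps
$\opn{Res}_{A/L}:\cK(A)\to\omega(L)$. For $M$ of finite type, the pairing
$\sq{x,\psi}_L=\opn{Res}_{A/L}\psi(x)$ identifies $M^\vee$ with
$\opn{Hom}_L^{\rm cont}(M,\omega(L))$. One has
$\opn{Res}_{A/F}=\opn{Res}_{K/F}\opn{Res}_{A/K}$, and $\opn{Res}_{K/F}$
sends exact forms to exact forms. (Theorem 6.14, Definition 7.3, and
\cite[\S2.4]{Ye1}.)

\medskip\noindent(Y3) The assignment $D\mapsto D^\vee$ is a contravariant
functor, given by precomposition on $A$-linear maps. If $D$ is $F$-linear,
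then $D^\vee$ is its adjoint for $\sq{-,-}_F$. The restriction of a
continuous DO to a finite type submodule is a continuous DO into a finite
type submodule. (Theorem 8.6 and its proof.)

\medskip\noindent(Y4) Let $D:M\to N$ be a continuous DO between finite type
modules. Choose filtered $K$-bases $(x_i)$ and $(y_j)$, that is, lifts of
homogeneous bases of $\opn{gr}_\mx M$ and $\opn{gr}_\mx N$, ordered by
degree. Then $D(\lambda x_i)=\sum_jD_{ji}(\lambda)y_j$ with
$D_{ji}\in\cD(K)$, and
\[ \Big\langle\sum_i\lambda_ix_i,\ D^\vee\psi\Big\rangle_K
=\sum_{i,j}\lambda_i\,\big(\sq{y_j,\psi}_K*D_{ji}\big). \]
(Definition 8.1 and Theorem 8.6(vi).) The sum is finite, since $\psi$ kills
some $\mx^nN$, and $D$ lowers the $\mx$-adic order by a bounded amount.

\begin{lem}\label{lem:coords}
Let $M$ be a countably generated $A$-module. There is a shape $I$ and an
$F$-linear homeomorphism $M\cong F\sq I$. For any such choice,
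$\sq{-,-}_F$ identifies $M^\vee$ with $\omega(F)\sq{I^*}$.
\end{lem}

\begin{proof}
Topologically $V((s))=\bigoplus_{n<0}Vs^n\oplus\prod_{n\geq0}Vs^n$. So $K$
has the required form, the index set being $\Z^m$. If $M$ is of finite
type, then by (Y1) a filtered basis identifies it with a countable product
of copies of $K$.

In general write $M=\bigcup M_n$, with $0=M_0\subset M_1\subset\cdots$ of
finite type. The fine topology is the direct limit topology. Lift a
filtered basis of $M_{n+1}/M_n$ to elements $x_i\in M_{n+1}$ of the same
$\mx$-adic orders. By (Y1), $(\lambda_i)\mapsto\sum\lambda_ix_i$ is a
continuous section of $M_{n+1}\to M_{n+1}/M_n$. As $M_n\to M_{n+1}$ is
strict, we get a $K$-linear homeomorphism
$M\cong\bigoplus_nM_{n+1}/M_n$. This proves the first assertion.

By (Y2),
$M^\vee=\varprojlim M_n^\vee=\opn{Hom}^{\rm cont}_F(M,\omega(F))$. Now
apply Lemma \ref{lem:matrix}(c).
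\end{proof}

For the rest of the section let $\opn{char}k=0$. Choose a transcendence
basis $u_1,\ldots,u_d$ of $F/k$, and let
$\partial_i=\partial/\partial u_i$. Then
$R:=\cD(F)=F[\partial_1,\ldots,\partial_d]$ is noetherian.

\begin{prop}\label{prop:transpose}
Let $D:M\to N$ be a continuous DO between countably generated $A$-modules.
Identify $M=F\sq I$ and $N=F\sq{I'}$ as in the lemma. Then $D$ is given by
an admissible matrix $a$ over $R$, and $D^\vee$ is the map
\[ \omega(F)\sq{I'^*}\to\omega(F)\sq{I^*},\qquad \psi\mapsto\psi*a . \]
\end{prop}

\begin{proof}
Let $D$ have order $\leq e$. Its matrix entries are DOs on $F$ of order
$\leq e$. Such an operator is zero if it kills the finitely many monomials
in $\ul u$ of degree $\leq e$. So the support of each column is a finite
union of small sets. By Lemma \ref{lem:matrix} the matrix is admissible.

Write $\equiv$ for congruence modulo exact forms. For $L=F$ or $K$,
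\begin{equation}\label{eq:parts}
E(\lambda)\,\alpha\equiv\lambda\,(\alpha*E)
\qquad(E\in\cD(L),\ \lambda\in L,\ \alpha\in\omega(L)).
\end{equation}
Indeed, the operators with this property form a ring containing $L$. It
contains every continuous derivation $\partial$, because
$\mathrm L_\partial(\lambda\alpha)=\mathrm d\,\iota_\partial(\lambda\alpha)$.
These elements generate $\cD(L)$, by \cite[\S5]{Ye2}.

If $M$ and $N$ are of finite type, (Y4) and \eqref{eq:parts} give
$\sq{Dx,\psi}_K\equiv\sq{x,D^\vee\psi}_K$. By (Y2),
\[ \sq{Dx,\psi}_F\equiv\sq{x,D^\vee\psi}_F . \]
The same holds in general: restrict $D$ to a finite type submodule
containing $x$, and use (Y3). On the other hand, \eqref{eq:parts} for $F$
gives $\sq{Dx,\psi}_F\equiv\sq{x,\psi*a}_F$.

So all values of the $F$-linear functional
$x\mapsto\sq{x,D^\vee\psi-\psi*a}_F$ are exact. A nonzero functional would
be onto $\omega(F)$. But
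$\opn{dlog}u_1\wedge\cdots\wedge\opn{dlog}u_d$ is not exact, as one sees by
taking the trace to $k(\ul u)$ and then the iterated residue at the origin.
Hence the functional is zero.
\end{proof}

Since $R$ acts faithfully on $F$, a differential complex $M$ thus yields a
matrix complex $X$ over $R$, with
\begin{equation}\label{eq:X}
M=X(F),\qquad M^\vee=X^*(\omega(F)).
\end{equation}

\section{Exactness of Duality}

Theorem \ref{thm:split} requires acyclicity of $X(R)$, while our hypotheses
concern $X(F)$. Over an uncountable field we bridge this gap by finding a
ring of operators as a direct summand of $F$.

Let $\opn{char}k=0$, $d\geq1$, $F=k(\ul u)$ and $R=\cD(F)$. For $c\in k^d$
put $w_i=u_i-c_i$, and let $\cO_c$ be the local ring of $k[\ul u]$ at $c$.
Embed $F$ in the field of iterated Laurent series $k((\ul w))$. A series in
this field contains only finitely many monomials with all exponents
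negative. The series containing none form a subspace stable under
$k[[\ul w]]$ and under the $\partial_i$. Let $E_c$ be the quotient by this
subspace. We get an $\cO_c[\ul\partial]$-linear map
\[ \pi_c:F\to E_c,\qquad \pi_c(\cO_c)=0 . \]
Put $f_c=(w_1\cdots w_d)^{-1}$ and $\epsilon_c=\pi_c(f_c)$. Then
$g\epsilon_c=g(c)\epsilon_c$ for $g\in\cO_c$, and the elements
$\ul\partial^\alpha\epsilon_c$ form a $k$-basis of $E_c$.

\begin{prop}\label{prop:uncountable}
Suppose $k$ is uncountable. If $X$ is a matrix complex over $R$ and
$\dim_k\HH(X(F))<\infty$, then $X$ is contractible.
\end{prop}

\begin{proof}
Choose cocycles $z_1,\ldots,z_r$ whose classes span $\HH(X(F))$. The
matrices of $X$ have countably many entries, and the $z_i$ have countably
many coordinates. So there is a countable subfield $k_0\subset k$ such
that the coordinates lie in $F_0=k_0(\ul u)$ and the entries lie in
$R_0=F_0[\ul\partial]$.

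Choose $c\in k^d$ with coordinates algebraically independent over $k_0$.
Then $F_0\subset\cO_c$, and evaluation at $c$ is an isomorphism from $F_0$
to $k_1=k_0(c)$. As $R_0=\bigoplus\ul\partial^\alpha F_0$, we get an
isomorphism of left $R_0$-modules
\[ R_0\cong R_0\epsilon_c=\bigoplus_\alpha k_1\,\ul\partial^\alpha\epsilon_c . \]
Moreover $E_c=\bigoplus_\lambda\lambda R_0\epsilon_c$, where $\lambda$ runs
through a $k_1$-basis of $k$ containing $1$. Composing $\pi_c$ with the
projection onto $R_0\epsilon_c$ gives a left $R_0$-linear map
$\rho:F\to R_0$, with $\rho(f_c)=1$ and $\rho(\cO_c)=0$. It is a retraction
of the map $\iota:R_0\to F$, $E\mapsto E(f_c)$.

Let $z$ be a cocycle of $X(R_0)$. Then $\iota z=ay+\sum\lambda_iz_i$, with
$\lambda_i\in k$. The coordinates of the last sum lie in $\cO_c$. Applying
$\rho$ gives $z=a\,\rho(y)$. So $X(R_0)$ is acyclic. Since $R_0$ is
countable, Theorem \ref{thm:split} applies.
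\end{proof}

We now return to an arbitrary perfect field $k$.

\begin{thm}[Exactness]\label{thm:exact}
Let $A$ be a local BCA which is not exceptional, and let $M$ be a
differential complex over $A$. Then $\dim_k\HH(M)<\infty$ if and only if
$\dim_k\HH(M^\vee)<\infty$. If these conditions hold, then:
\begin{enumerate}
\item[(a)] $M$ is homotopy equivalent to $\HH(M)$, by continuous $k$-linear
maps and homotopies.
\item[(b)] If $d=0$, the residue pairing
$\HH^q(M)\times\HH^{-q}(M^\vee)\to k$ is perfect for all $q$.
\item[(c)] If $d\geq1$, both $M$ and $M^\vee$ are acyclic.
\end{enumerate}
In particular $M$ is acyclic if and only if $M^\vee$ is.
\end{thm}

\begin{proof}
There are three cases.

\medskip\noindent(1) Suppose $d=0$, and take $F=k$. The differentials are
$F$-linear. By Lemmas \ref{lem:coords} and \ref{lem:matrix}(c), $M=X(F)$
for a matrix complex $X$ over $F$. By (Y3), $M^\vee$ is given by the
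transposed matrix complex. Transposing twice gives back $X$. So all the
assertions follow from Corollary \ref{cor:field}, applied to $X$ or to its
transpose.

\medskip\noindent(2) Suppose $d\geq1$ and $\opn{char}k=p$. Choose $p^n$
larger than the orders of the differentials. They commute with all $p^n$-th
powers in $A$, because $\opn{ad}(b^{p^n})=(\opn{ad}b)^{p^n}$. Take
$F=\kappa^{p^n}$. This field contains $k$, and $\kappa$ is finite over it.
The differentials are $F$-linear, so the argument of (1) works over $F$.
As $[F:k]=\infty$, an $F$-vector space of finite dimension over $k$ is
zero. Thus either finiteness condition makes $X$ contractible.

\medskip\noindent(3) Suppose $d\geq1$ and $k$ is uncountable of
characteristic $0$. Take $F=k(\ul u)$, and let $X$ be as in \eqref{eq:X}.
If $\dim_k\HH(M)<\infty$, then $X$ is contractible by Proposition
\ref{prop:uncountable}, and all the assertions follow.

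For the converse, let $E\mapsto E^t$ be the anti-automorphism of $R$ which
fixes $F$ and sends $\partial_i$ to $-\partial_i$. Then
$(f\,\mathrm d\ul u)*E=E^t(f)\,\mathrm d\ul u$, where
$\mathrm d\ul u=\mathrm du_1\wedge\cdots\wedge\mathrm du_d$. Hence
$M^\vee\cong X^t(F)$, where $X^t$ is obtained by dualizing the shapes,
transposing the matrices, and applying $t$ to the entries. If
$\dim_k\HH(M^\vee)<\infty$, then $X^t$ is contractible, and therefore so
is $X$.
\end{proof}

\begin{cor}
Let $A$ be as in the theorem. A map of differential complexes whose
components are continuous DOs is a quasi-isomorphism if and only if its
dual is.
\end{cor}

\begin{proof}
Apply the theorem to the cone.
\end{proof}

\section{Counterexamples over Countable Fields}

In this section $A$ is exceptional. We take $F=\kappa$, so that $K=A/\mx$,
and $R=\cD(F)$. Write $u=u_1$ and $\partial=\partial_1$, and let
$C\subset F$ be the field of constants of $\partial$. For $n\in\Z$ define
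\[ \delta_n=\partial\quad(n<0),\qquad \delta_0=1+\partial,\qquad
\delta_n=1\quad(n>0). \]

\begin{lem}\label{lem:ode}
The operator $1+\partial$ is injective on $F$. The cokernels of
$\partial$, $1+\partial$ and $1-\partial$ have countably infinite dimension
over $C$.
\end{lem}

\begin{proof}
The field $F$ is a finite extension of the rational function field $C(u)$.
If $\partial f=-f\neq0$, the norm of $f$ has logarithmic derivative
$-[F:C(u)]$. This is impossible, since the logarithmic derivative of a
rational function vanishes at infinity.

The trace to $C(u)$ commutes with $\partial$. Each of the three operators
sends $C(u)$ to functions with no simple pole at a finite point. So the
elements $(u-n)^{-1}$, $n\in\Z$, are independent in each cokernel. Finally,
$F$ is countable.
\end{proof}

\begin{lem}\label{lem:criterion}
In the setting of Proposition \ref{prop:transpose}, suppose
$a\xi=\eta\delta_0$, where $\xi\in R\sq I$ has a coordinate equal to $1$,
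and $\eta\in R\sq{I'}$. Then $\dim_k\opn{Coker}D^\vee=\infty$.
\end{lem}

\begin{proof}
The map $M^\vee\to\omega(F)$, $\psi\mapsto\sum_i\psi_i*\xi_i$, is
surjective. It sends $\psi'*a$ to $(\psi'*\eta)*\delta_0$. So
$\opn{Coker}D^\vee$ maps onto
$\omega(F)/(\omega(F)*\delta_0)\cong F/(1-\partial)F$.
\end{proof}

The next lemma is where countability is used. The kernels of the operators
$\delta_n$, $n<0$, are spent one at a time to fill up all the cokernels.

\begin{lem}\label{lem:triangular}
There are elements $c_{ji}\in F$, indexed by integers $i<j$, with the
following property. Let $T=(T_{ji})_{i\leq j}$ be a triangular matrix over
$F[\partial]$, acting by $T(fx^i)=\sum_{j\geq i}T_{ji}(f)x^j$. Suppose
\[ T_{ii}=\delta_i,\qquad T_{ji}(1)=c_{ji}\quad(i<j). \]
Then $T$ is bijective on $F((x))$ and on $F((x))/xF[[x]]$.
\end{lem}

\begin{proof}
Identify the quotient with $W=\bigoplus_{n\leq0}Fx^n$. For $n\leq0$ choose
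$C$-linear decompositions
$F=\opn{Ker}\delta_n\oplus F_n=\delta_nF\oplus H_n$. Choose a basis of each
$H_nx^n$. By Lemma \ref{lem:ode}, the diagonal enumeration of $\N\times\N$
lists the union of these bases as $v_{-1},v_{-2},\ldots$, in such a way
that $v_i\in H_nx^n$ for some $n>i$. For $i<0$ define $c_{ji}$ by
$v_i=\sum_{j>i}c_{ji}x^j$. For $i\geq0$ let $c_{ji}=0$.

Let $T$ be as in the statement. It is $C$-linear. Consider the map
\[ \bigoplus_{n\leq0}F_nx^n\ \oplus\ \bigoplus_{n\leq0}H_nx^n\to W,
\qquad(f,h)\mapsto Tf+h . \]
It respects the exhaustive filtration by the conditions $n\geq-r$, and it
is bijective on the graded pieces. So it is bijective. Now
\[ W=\bigoplus_{n\leq0}F_nx^n\ \oplus\ \bigoplus_{i<0}Cx^i , \]
and $Tx^i=v_i$ for $i<0$. Thus $T$ maps the second summand bijectively onto
$\bigoplus H_nx^n$, and $T$ is bijective on $W$. On $xF[[x]]$ it is
unitriangular, hence also bijective.
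\end{proof}

\begin{thm}[Sharpness]\label{thm:sharp}
Let $A$ be an exceptional local BCA.
\begin{enumerate}
\item[(a)] There is an acyclic differential complex $M$ over $A$ with
$\dim_k\HH^0(M^\vee)=\infty$.
\item[(b)] If $m\geq2$, there is a bijective continuous DO
$D:A/\mx\to A/\mx$ with $\dim_k\opn{Coker}D^\vee=\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\theta_l=s_l\,\partial/\partial s_l$. The ring $R$ acts on $K$
coefficientwise, by continuous DOs.

\medskip\noindent(a) Let $N=\bigoplus_{n\leq0}Kx^n$. The triangular matrix
with $T_{ii}=\delta_i$ and $T_{ji}=c_{ji}$ defines a continuous DO $T$ of
order $1$ on $N$. It commutes with $B=\sum_l\theta_l^2$. Let $M$ be the
complex
\[ N\xrightarrow{(T,B)}N\oplus N\xrightarrow{(B,-T)}N \]
in degrees $0,1,2$. We have $N=W\oplus N'$, where $W=\bigoplus Fx^n$, and
$N'$ consists of the vectors whose entries have no constant term in
$\ul s$. Both summands are stable under $T$ and $B$. The operator $T$ is
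bijective on $W$, and $B$ is bijective on $N'$. So $M$ is acyclic. The
matrix of the first differential sends the unit vector $x^0$ to
$(x^0\delta_0,0)$. Now apply Lemma \ref{lem:criterion}.

\medskip\noindent(b) We shall realize an operator as in Lemma
\ref{lem:triangular} on a sparse set of monomials of $K$.

\medskip\noindent\emph{Step 1: the monomials.} The polynomial
$\varphi(n)=n^3+n^2+n$ is strictly increasing. Put
\[ p_n=(\varphi(n),n,0,\ldots,0)\in\Z^m\qquad(n\in\Z). \]
For $i<j$, the first two coordinates of $p_j-p_i$ are positive. These
differences are pairwise distinct. Indeed, if $p_j-p_i=p_{j'}-p_{i'}$, then
$j-i=j'-i'=e>0$, and the first coordinates give
\[ e\,(i-i')\,\big(3(i+i'+e)+2\big)=0 . \]
The last factor is $2$ modulo $3$, so $i=i'$.

Let
\[ B=(\theta_1-\varphi(\theta_2))^2+\theta_3^2+\cdots+\theta_m^2 . \]
It multiplies $\ul s^{\nu}$ by an integer, which vanishes exactly when
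$\nu$ is one of the $p_n$. For a left $R$-module $V$, write
$V((\ul s))=V_0\oplus V_1$. Here $V_0$ consists of the series supported on
$\{p_n\}$, and $V_1$ of those supported on the complement. Let $\pi$ be the
projection onto $V_0$. Let $B^+$ be zero on $V_0$ and inverse to $B$ on
$V_1$. Since $s_1$ is the outermost variable, $x^n\mapsto\ul s^{p_n}$
identifies $V((x))$ with $V_0$.

\medskip\noindent\emph{Step 2: reduction to $V_0$.} Consider
\[ D=B+G,\qquad G=\sum_{i<j}\ul s^{\,p_j-p_i}\,G_{ji}, \]
where $G_{i+1,i}=\delta_i$, and the elements $G_{ji}\in F$ for $j\geq i+2$
are still to be chosen. By Step 1, $G=g+h\partial$ with
$g,h\in s_1s_2F[[s_1,s_2]]$. So $D\in\cD(K)$. Its matrix over $R$ acts on
every $V((\ul s))$ by the same formula.

The operator $B^+G$ raises the $s_1$-adic order. Hence $1+B^+G$ has the
inverse $U=\sum_{r\geq0}(-B^+G)^r$. From $D=B(1+B^+G)+\pi G$ we get
\begin{equation}\label{eq:schur}
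DU=B+\pi GU .
\end{equation}
Thus $DU$ preserves $V_0$, where it equals $S=\pi GU|_{V_0}$. On the
quotient $V_1$ it induces the bijection $B$. So $D$ is bijective whenever
$S$ is.

\medskip\noindent\emph{Step 3: choice of the coefficients.} Expand
$S=\sum_r\pi G(-B^+G)^r$. Its entry $S_{ji}$ from $x^i$ to $x^j$ is a sum
over the finitely many ways of writing $p_j-p_i$ as an ordered sum of
differences $p_{j'}-p_{i'}$ with $i'<j'$. So $S_{ji}=0$ for $j\leq i$.
Since the differences are distinct, for $j>i$ we have
\[ S_{ji}=G_{ji}+\Xi_{ji}, \]
where $\Xi_{ji}\in F[\partial]$ is a rational linear combination of
products of at least two operators $G_{j'i'}$. Comparing second coordinates
shows that $j'-i'<j-i$ for each factor. In particular $\Xi_{i+1,i}=0$.

For $j\geq i+2$ define, by induction on $j-i$,
\[ G_{ji}=c_{j-1,i}-\Xi_{ji}(1)\in F . \]
Then $S=xT$, where $T_{ji}=S_{j+1,i}$ satisfies the hypotheses of Lemma
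\ref{lem:triangular}. Taking $V=F$, we conclude that $D$ is bijective on
$K$.

\medskip\noindent\emph{Step 4: the dual.} Take $V=R$. Since $T$ is
unitriangular on $xR[[x]]$, there is $\zeta\in1+xR[[x]]$ with
$T\zeta=\delta_0$. Put $\xi=U\zeta\in R((\ul s))$. Its constant coefficient
is $1$, and \eqref{eq:schur} gives $D\xi=\ul s^{p_1}\delta_0$. Lemma
\ref{lem:criterion} completes the proof.
\end{proof}

\begin{exa}
For $m=2$ the proof works equally well with
$B=\theta_1-\varphi(\theta_2)$. So there are
$g,h\in\Q(u)[[s_1,s_2]]$ such that
\[ D=\theta_1-\theta_2^3-\theta_2^2-\theta_2
+h\,\frac{\partial}{\partial u}+g \]
is bijective on $\Q(u)((s_2))((s_1))$, while its formal adjoint has
infinite dimensional cokernel.
\end{exa}

\begin{cor}
The following conditions on a perfect field $k$ are equivalent.
\begin{enumerate}
\item[(i)] Over every BCA over $k$, the dual of an acyclic differential
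complex of finite type is acyclic.
\item[(ii)] Over every BCA over $k$, if a differential complex of finite
type has finite dimensional cohomology, then so does its dual.
\item[(iii)] $k$ is uncountable or has positive characteristic.
\end{enumerate}
\end{cor}

\begin{proof}
Combine Theorems \ref{thm:exact} and \ref{thm:sharp}(b).
\end{proof}

\section{Exceptional Algebras of Low Residual Dimension}

Again $A$ is exceptional, but now we take $F=k(\ul u)$. The ring
$R=\cD(F)$ is countable. The generic point of \S4 is no longer available.
For finitely generated $R$-modules, sufficiently general points can take
its place.

We shall use generic freeness in the following form. Let $\mathcal S$ be a
positively filtered ring whose degree $0$ part is a commutative noetherian
domain $B$, and suppose $\opn{gr}\mathcal S$ is a finitely generated
commutative $B$-algebra. If $N$ is a finitely generated right
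$\mathcal S$-module, then $N\otimes_BB[1/h]$ is projective over $B[1/h]$
for some $h\neq0$. Indeed, for a good filtration, $(\opn{gr}N)[1/h]$ is
free for some $h\neq0$, by \cite[Lemme 6.9.2]{EGA}. Its graded pieces are
then projective, so the filtration splits.

\begin{lem}\label{lem:faithful}
Let $N$ be a finitely generated right $R$-module, and let $0\neq z\in N$.
Then the subspace $z\otimes F$ of $N\otimes_RF$ has infinite dimension over
$k$.
\end{lem}

\begin{proof}
Apply generic freeness to the $k[\ul u][\ul\partial]$-submodule generated
by $z$ and by finitely many generators of $N$. We get a ring
$B=k[\ul u][1/h]$ and a $B[\ul\partial]$-submodule $N_1\subset N$ which
contains $z$, is projective over $B$, and satisfies $N=N_1\otimes_BF$.
Hence $N\otimes_RF=N_1\otimes_{B[\ul\partial]}F$.

Let $c\in k^d$ satisfy $h(c)\neq0$, and let $\mx_c\subset B$ be its ideal.
Then $E_c\cong B[\ul\partial]/B[\ul\partial]\mx_c$, so $\pi_c$ induces a
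map
\[ N\otimes_RF\to N_1/N_1\mx_c . \]
It kills $z\otimes\cO_c$, and sends $z\otimes f_c$ to the class of $z$. By
projectivity this class is nonzero for all $c$ in a nonempty Zariski open
set. Choose infinitely many such points, any two of which differ in every
coordinate. For distinct $c,c'$ among them, $f_{c'}\in\cO_c$. So the
elements $z\otimes f_c$ are linearly independent.
\end{proof}

For the case $m=1$ we need some more notation. Let $K=F((s))$,
$\theta=s\,\partial/\partial s$, and
$\cV=F[[s]][\ul\partial,\theta]\subset\cD(K)$. This ring is noetherian,
$s\cV=\cV s$, and $\cV/s\cV$ is the polynomial ring $R[\theta]$. For a left
$R$-module $V$, both $V((s))$ and $L_n(V)=s^nV[[s]]$ are left
$\cV$-modules.

\begin{lem}\label{lem:tame}
Let $\cN$ be a finitely generated right $\cV$-module such that
$\cN\otimes_\cV K$ is countable. Then for every $i$ the group
$\opn{Tor}_i^\cV(\cN,K)$ is countable, and the right $R$-module
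$\opn{Tor}_i^\cV(\cN,R((s)))$ is finitely generated.
\end{lem}

\begin{proof}
These groups only depend on $\cN[s^{-1}]$, so we may assume $\cN$ has no
$s$-torsion. Let $\cQ\to\cN$ be a resolution by free modules of finite
rank. Then $\cQ/\cQ s$ resolves $G=\cN/\cN s$ over $R[\theta]$. Put
$G_n=G/G(\theta-n)$.

By generic freeness, $G$ becomes free after inverting some nonzero element
of $F[\theta]$. So there is $r>0$ such that $\theta-n$ is injective on $G$
for $|n|\geq r$, and the modules $G_n$, $|n|\geq r$, are either all zero or
all nonzero. For these $n$, the complex $\cQ\otimes_\cV L_n(R)/L_{n+1}(R)$
is a free resolution of $G_n$ over $R$.

Suppose these $G_n$ are nonzero. For $n\geq r$ let
$N_n=\cN\otimes_\cV L_r(R)/L_n(R)$. The corresponding higher Tor groups
vanish, by induction on $n$. So we have exact sequences of finitely
generated $R$-modules
\[ 0\to G_n\to N_{n+1}\to N_n\to0 . \]
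By Lemma \ref{lem:faithful}, none of the surjections
$N_{n+1}\otimes_RF\to N_n\otimes_RF$ is injective. Their inverse limit is
therefore uncountable. It is a quotient of $\cN\otimes_\cV L_r(F)$, because
the images of $\cQ_1\otimes L_r(F)$ in $\cQ_0\otimes L_r(F)/L_n(F)$ form an
inverse system with surjective transition maps. On the other hand, in the
exact sequence
\[ \opn{Tor}_1^\cV(\cN,K/L_r(F))\to\cN\otimes_\cV L_r(F)\to
\cN\otimes_\cV K \]
both outer terms are countable, since $K/L_r(F)$ is a countable set. This
is a contradiction.

So $G_n=0$ for $|n|\geq r$. A free resolution of $0$ is contractible. Hence
$\cQ\otimes_\cV L_n(V)/L_{n+1}(V)$ is acyclic for these $n$ and every $V$.
Passing to inverse and direct limits, $\cQ\otimes_\cV L_r(V)$ and
$\cQ\otimes_\cV V((s))/L_{-r}(V)$ are acyclic. Therefore
\[ \opn{Tor}_i^\cV(\cN,V((s)))\cong
\HH_i\big(\cQ\otimes_\cV L_{-r}(V)/L_r(V)\big). \]
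The terms of the complex on the right are finite sums of copies of $V$.
Take $V=F$ and $V=R$.
\end{proof}

\begin{thm}[Low residual dimension]\label{thm:low}
Let $A$ be exceptional, and let $M$ be a differential complex of finite
type with $\dim_k\HH(M)<\infty$. Suppose that $m=0$, or that $m=1$ and the
modules $M^q$ have finite length. Then $M$ and $M^\vee$ are acyclic.
\end{thm}

\begin{proof}
Let $X$ be as in \eqref{eq:X}. By Theorem \ref{thm:split} it is enough to
show that $X(R)$ is acyclic.

\medskip\noindent(1) Let $m=0$. Using filtered bases, we may take each
$M^q=F\sq{I^q}$ to be a countable product of copies of $F$. Enumerate
$I^q$, and let $U^q_n(V)\subset V\sq{I^q}$ consist of the sequences whose
first $n$ coordinates vanish.

The field $F$ is a discrete $k$-vector space of countable dimension. So $M$
also comes from a matrix complex over $k$. Fix $q$. By Corollary
\ref{cor:field} there are a continuous $k$-linear map $h:M^q\to M^{q-1}$
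and a finite dimensional subspace $\Lambda\subset M^q$, such that
$y-ahy\in\Lambda$ for all cocycles $y$. Choose $0=n_0<n_1<\cdots$ with
$h(U^q_{n_i}(F))\subset U^{q-1}_i(F)$.

Let $z\in U^q_{n_i}(R)$ be a cocycle, and consider the finitely generated
module
\[ N=R\sq{I^q}\big/\big(aU_i^{q-1}(R)+U^q_{n_{i+1}}(R)\big). \]
By \eqref{eq:tensor}, $N\otimes_RF$ is the analogous quotient of $M^q$. For
$f\in F$, the element $z\otimes f\in M^q$ is a cocycle in $U^q_{n_i}(F)$.
So it lies in $aU^{q-1}_i(F)+\Lambda$. Thus the image of $z\otimes F$ in
$N\otimes_RF$ is finite dimensional. By Lemma \ref{lem:faithful}, $z$ is
zero in $N$.

This means that $z=ay_i+z'$, with $y_i\in U_i^{q-1}(R)$ and with $z'$ a
cocycle in $U^q_{n_{i+1}}(R)$. Start with an arbitrary cocycle $z$ and
$i=0$, and iterate. The series $\sum y_i$ converges to a primitive of $z$.

\medskip\noindent(2) Let $m=1$. Each $M^q$ is finite dimensional over $K$,
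and the differentials are finite matrices over $\cD(K)$. Rescaling the
bases by powers of $s$, one degree after another, we may assume that the
entries lie in $\cV$. We get a bounded complex $\cP$ of free right
$\cV$-modules of finite rank, with $X(V)=\cP\otimes_\cV V((s))$. There is a
spectral sequence
\[ E_2^{-i,q}=\opn{Tor}_i^\cV(\HH^q(\cP),V((s)))\ \Longrightarrow\
\HH^{q-i}(X(V)). \]

First take $V=F$. We claim that all the terms $E_2^{-i,q}$ are countable,
and argue by descending induction on $q$. No differential leaves
$E^{0,q}$. Those entering it come from finitely many rows above $q$, and
$E_\infty^{0,q}$ is countable. So $E_2^{0,q}$ is countable, and Lemma
\ref{lem:tame} gives the claim for the whole row.

Now take $V=R$. By the claim and Lemma \ref{lem:tame}, each $\HH^q(X(R))$
is finitely generated. Suppose $q$ is the largest degree in which it is
nonzero. The terms of $X(R)$ are flat, so by \eqref{eq:tensor} we have
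$\HH^q(X(R))\otimes_RF=\HH^q(M)$. This contradicts Lemma
\ref{lem:faithful}.
\end{proof}

Together with Theorem \ref{thm:exact}, this gives a positive answer to
\cite[Question 8.11]{Ye2} for the complete local ring at any point of a
scheme of finite type over any perfect field. The one family of algebras
for which that question remains open is the following.

\begin{question}
Let $A$ be exceptional, with $m=1$ and positive Krull dimension, for
instance $A=\Q(u)((s))[[t]]$. Is the dual of every acyclic differential
complex of finite type acyclic? Is finite dimensionality of the cohomology
preserved? By Theorem \ref{thm:sharp}(a), a positive answer would have to
use finite generation.
\end{question}

\end{document}
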